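\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}
\newtheorem*{Thm3}{Theorem 3}
\newtheorem*{Thm4}{Theorem 4}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\irr#1{{\rm Irr}(#1)}
\def\cd#1{{\rm cd}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\SL#1{{\rm SL}_{2}(#1)}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Degree graphs over a normal subgroup]{Character degree graphs over a normal subgroup, and a conjecture of Humphreys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$, and let $\theta$ be a $G$-invariant irreducible character of $N$. Humphreys conjectured that $G/N$ is solvable if the irreducible characters of $G$ lying over $\theta$ all have the same degree. We show that this is false, and that much more can be prescribed. Given any finite group $H$ and any finite set $S$ of positive integers containing $1$, the degrees over $\theta$ can form a multiple of $S$ while $G/N$ is an extension of a solvable group by $H$. We deduce that the prime graphs on such degrees are precisely the ordinary degree graphs and the graphs with a complete vertex. We also determine the possible ratios when there are two degrees and $G/N$ is solvable. Finally, we show that a graph with at least two complete vertices is the prime graph on the class sizes of a finite group if and only if its complement is bipartite.
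\end{abstract}

\maketitle

\section{Introduction}

The {\it prime graph} of a finite set $X$ of positive integers has as vertices the primes dividing some member of $X$, two primes being adjacent when their product divides a member of $X$. Taking for $X$ the set $\cd G$ of irreducible character degrees of a finite group $G$, one obtains the {\it degree graph} $\Delta(G)$. Two questions drive its study: which graphs occur, and what they reveal about the non-solvable composition factors of $G$. If $G$ is solvable, then any three vertices of $\Delta(G)$ span an edge \cite{P}, and in fact the complement of $\Delta(G)$ is bipartite \cite{ACDKP}. If $G$ is non-solvable and $\Delta(G)$ has a cut-vertex, then $G$ has just one non-solvable composition factor, taken from a short list. The classification of these groups was completed by Dolfi, Pacifici and Sanus in \cite{DPS}.

In work of this kind, edges are found by Clifford theory. One fixes a character of a normal subgroup and examines the degrees lying over it in its inertia subgroup. Several steps of \cite{DPS}, such as those excluding the inertia quotients $A_5$ and $\SL{2^b}$, use the fact that these non-solvable quotients give rise to several different degrees. This paper is about whether any general principle lies behind that fact.

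Let $(G,N,\theta)$ be a {\it character triple}, that is, $N\trianglelefteq G$ and $\theta\in\irr N$ is $G$-invariant. We write
\[\cd{G|\theta}=\{\chi(1)/\theta(1)\;:\;\chi\in\irr{G|\theta}\}\]
for the set of {\it relative degrees}, and $\Delta(G|\theta)$ for its prime graph. Howlett and Isaacs \cite{HI} proved that $G/N$ is solvable if $\irr{G|\theta}$ consists of one character, and Higgs \cite{H} treated the case of two characters. A conjecture attributed to Humphreys (see \cite[Conjecture~11.1]{N}) predicts that $G/N$ is solvable whenever $|\cd{G|\theta}|=1$. Navarro and Rizo \cite{NR} confirmed this when the characters over $\theta$ are permuted transitively by automorphisms.

Our main result shows that the conjecture fails, and that the same happens for every pattern of degrees in which the smallest degree divides the others.

\begin{Thm1}
Let $H$ be a finite group, and let $S$ be a finite set of positive integers with $1\in S$. Then there exist a positive integer $m$, a finite group $G$, a cyclic central subgroup $Z$ of $G$ and $\lambda\in\irr Z$ such that $G/Z$ is a split extension of a solvable group by $H$, and
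\[\cd{G|\lambda}=\{ms\;:\;s\in S\}.\]
Moreover, the following hold.
\begin{enumerate}[\upshape (a)]
\item If $S=\{1\}$, then one can take $m=|H|$, and $G/Z$ an extension of an abelian group by $H$.
\item If $p$ is any prime dividing no member of $S$, then one can take $m=|H|\,p^e$ for some $e\geq 1$.
\end{enumerate}
\end{Thm1}

For instance, the irreducible characters of the regular wreath product $C_{30}\wr A_5$ that lie over a faithful character of its centre all have degree $60$. The proof of (a) is short and may have been observed independently, but we know of no reference for it. The closest earlier constructions known to us are Gagola's embedding of solvable groups into groups of central type \cite{G}, and Isaacs's realization of every set of powers of a prime that contains $1$ as a set of character degrees \cite{Is2}.

Theorem~1 settles which graphs occur in the relative setting, apart from the ordinary degree graphs themselves. A vertex is {\it complete} if it is adjacent to all the others.

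\begin{Thm2}
A finite graph $\Gamma$ is isomorphic to $\Delta(G|\theta)$ for some character triple $(G,N,\theta)$ if and only if one of the following holds.
\begin{enumerate}[\upshape (a)]
\item $\Gamma$ has a complete vertex.
\item $\Gamma$ is isomorphic to the degree graph of a finite group.
\end{enumerate}
If $H$ is a finite group and $\Gamma$ has at least $\max\{1,|\pi(H)|\}$ complete vertices, then $G/N$ can be chosen to be an extension of a solvable group by $H$.
\end{Thm2}

In particular, removing a cut-vertex from $\Delta(G|\theta)$ can leave any number of connected components, even when $G$ is solvable.

The assumption $1\in S$ in Theorem~1 cannot be dropped. For two degrees, the exact restriction is as follows; here $1$ counts as a prime power.

\begin{Thm3}
Let $a$ and $b$ be distinct coprime positive integers. There exists a character triple $(G,N,\theta)$ with $G/N$ solvable and $\cd{G|\theta}=\{ma,mb\}$ for some $m$ if and only if at least one of $a$ and $b$ is a prime power.
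\end{Thm3}

The same argument yields relative degree sets that force $G/N$ to be {\it non-solvable}. They come from the groups $\SL{2^f}$ studied in \cite{DPS} (see Remark~\ref{SL2}).

Our last result is a counterpart of Theorem~2 for the prime graph $\Delta^*(G)$ on the conjugacy class sizes of $G$, which contains $\Delta(G)$ as a subgraph \cite{CD}. Dolfi, Pacifici, Sanus and Sotomayor \cite{DPSS} proved that the complement of $\Delta^*(G)$ is bipartite for every finite group $G$. In the presence of two complete vertices, there is no other restriction.

\begin{Thm4}
Let $\Gamma$ be a finite graph with at least two complete vertices. Then $\Gamma$ is isomorphic to $\Delta^*(G)$ for some finite group $G$ if and only if the complement of $\Gamma$ is bipartite. In this case $G$ can be chosen metanilpotent.
\end{Thm4}

Two problems are left open. We do not classify the relative degree sets with more than two members, none of which divides all the others. Nor do we classify the graphs $\Delta^*(G)$ with at most one complete vertex; the corresponding groups are studied in \cite{CDPS}.

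From now on, every group is finite.

\section{Preliminaries}

Our notation for characters follows \cite{Is}, and $\pi(H)$ is the set of prime divisors of $|H|$. Besides the Clifford correspondence and Gallagher's theorem, we need the following standard facts.

\begin{lemma}\label{standard}
Let $(G,N,\theta)$ be a character triple.
\begin{enumerate}[\upshape (a)]
\item There is a character triple $(G^*,N^*,\theta^*)$ with $N^*$ central in $G^*$, $G^*/N^*\cong G/N$ and $\cd{G^*|\theta^*}=\cd{G|\theta}$.
\item Every member of $\cd{G|\theta}$ divides $|G:N|$.
\item If $\theta$ extends to $R$ for every Sylow subgroup $R/N$ of $G/N$, then $\theta$ extends to $G$.
\item Assume that $G/N$ is solvable, and that a group of order coprime to $|G:N|$ acts on $G$, stabilizing $N$ and $\theta$. Then it fixes some member of $\irr{G|\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[11.28, 11.29, 11.31 and 13.28]{Is}.
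\end{proof}

Let $T$ be a group. An {\it affine $T$-space} is a finite abelian group $\Omega$ on which $T$ acts by permutations, each of which is an automorphism followed by a translation. For example, a $T$-invariant coset of a submodule in a finite $T$-module becomes an affine $T$-space once an origin is chosen. Denoting by $T_\omega$ the stabilizer of $\omega\in\Omega$, we set
\[{\rm d}(T,\Omega)=\{|T:T_\omega|\,\psi(1)\;:\;\omega\in\Omega,\ \psi\in\irr{T_\omega}\}.\]

\begin{lemma}\label{affine}
Let $\Omega$ be an affine $T$-space. Then there exist a group $G=M\rtimes T$ with $M$ abelian, a cyclic central subgroup $Z$ of $G$ contained in $M$, and $\lambda\in\irr Z$, such that $|M:Z|=|\Omega|$ and $\cd{G|\lambda}={\rm d}(T,\Omega)$.
\end{lemma}

\begin{proof}
Let $n$ be the exponent of $\Omega$. Let $M$ be the multiplicative group of the functions $\omega\mapsto\zeta\beta(\omega)$ on $\Omega$, where $\zeta$ is a complex $n$th root of unity and $\beta\in\irr\Omega$. Since $T$ acts affinely, it acts on $M$ by $(tf)(\omega)=f(t^{-1}\omega)$. The constant functions form a cyclic subgroup $Z$ of index $|\Omega|$ in $M$, which is central in $G=M\rtimes T$. Let $\lambda\in\irr Z$ send a constant function to its value.

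Evaluation at $\omega\in\Omega$ is a linear character $\varepsilon_\omega$ of $M$ lying over $\lambda$, and distinct points give distinct characters. As $\irr{M|\lambda}$ has $|M:Z|=|\Omega|$ members, the map $\omega\mapsto\varepsilon_\omega$ is an isomorphism of $T$-sets from $\Omega$ onto $\irr{M|\lambda}$. The inertia subgroup of $\varepsilon_\omega$ is $M\rtimes T_\omega$, and $\varepsilon_\omega$ extends to it, being linear. By Gallagher's theorem and the Clifford correspondence, the degrees in $\irr{G|\varepsilon_\omega}$ are the numbers $|T:T_\omega|\psi(1)$ with $\psi\in\irr{T_\omega}$.
\end{proof}

Next, we describe the affine spaces that will be used to select degrees.

\begin{lemma}\label{shear}
Let the group $C$ act linearly on the finite $\F_p$-vector spaces $X$ and $A$. Let $\alpha\mapsto D_\alpha$ be an affine map from $X$ to ${\rm End}(A)$ such that $D_{c\alpha}(ca)=cD_\alpha(a)$ for all $c\in C$, $\alpha\in X$ and $a\in A$. Then the rules
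\[c\cdot(\alpha,y)=(c\alpha,cy),\qquad a\cdot(\alpha,y)=(\alpha,\,y+D_\alpha(a))\]
make $X\times A$ an affine space for $A\rtimes C$.
\end{lemma}

\begin{proof}
The two rules define affine actions of $C$ and of $A$. Furthermore,
\[c\cdot\bigl(a\cdot(c^{-1}\cdot(\alpha,y))\bigr)=\bigl(\alpha,\,y+cD_{c^{-1}\alpha}(a)\bigr)=\bigl(\alpha,\,y+D_\alpha(ca)\bigr),\]
so they combine to an action of the semidirect product.
\end{proof}

\section{Proof of Theorem 1 and Theorem 2}

The group $H$ and the set $S$ will be handled by two separate affine spaces. A group acting affinely on a vector space of characteristic $p$ has fixed points for all its $p'$-subgroups. The first step shows that, if several characteristics are used at once, no non-trivial element need have a fixed point.

\begin{proposition}\label{free}
Every group $H$ has an affine space $\Omega_H$ in which all point stabilizers are trivial.
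\end{proposition}

\begin{proof}
Let $n$ be the product of the primes in $\pi(H)$. The group $H$ acts on the functions from $H$ to $\Z/n\Z$ by $(hf)(x)=f(h^{-1}x)$, and
\[\Omega_H=\Bigl\{f\colon H\to\Z/n\Z\;:\;\sum_{x\in H}f(x)=1\Bigr\}\]
is an invariant coset of a submodule. Suppose that an element $h$ of prime order $\ell$ fixes $f\in\Omega_H$. Then $f$ is constant on each coset $\langle h\rangle x$, so the sum of its values is a multiple of $\ell$ in $\Z/n\Z$. Since $\ell$ divides $n$, this sum cannot be $1$, a contradiction.
\end{proof}

\begin{rem}\label{wreath}
For $\Omega_H$, the group of Lemma~\ref{affine} is the regular wreath product $C_n\wr H$, and $Z$ is the diagonal subgroup of its base group. Indeed, a function $g\colon H\to\Z/n\Z$ corresponds to the element
\[f\mapsto\exp\Bigl(\frac{2\pi i}{n}\sum_{x\in H}f(x)g(x)\Bigr)\]
of $M$.

Smaller examples are easy to obtain. For each $\ell\in\pi(H)$, it is enough to take the $\F_\ell$-valued functions with sum $1$ on an $H$-set where the elements of order $\ell$ have no fixed points, and then to form the product of these spaces. For $H=A_5$ and $\ell=2,3,5$, one can use the transitive actions of degree $12$, $6$ and $5$ respectively. This gives a counterexample to Humphreys' conjecture with $|G/Z|=60\cdot 2^{11}\cdot 3^5\cdot 5^4$.
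\end{rem}

In the second step, one coordinate of the affine space chooses a member of $S$. This prevents the least common multiples of members of $S$ from appearing as degrees.

\begin{proposition}\label{select}
Let $S$ be a finite set of positive integers with $1\in S$, and let $p$ be a prime dividing no member of $S$. Then there exist a metabelian group $T$, an affine $T$-space $\Omega$ and $e\geq1$ such that ${\rm d}(T,\Omega)=\{p^es:s\in S\}$.
\end{proposition}

\begin{proof}
Let $C$ be a cyclic group whose order $n$ is the least common multiple of $S$. Choose a power $q>1$ of $p$ with $q\geq|S|$ and $q\equiv1\pmod n$, and a surjection $s\colon\F_q\to S$. For each $v\in\F_q$, fix a homomorphism $\xi_v\colon C\to\F_q^\times$ whose image has order $s(v)$.

Let $A=\bigoplus_{v\in\F_q}A_v$, where $A_v$ is a copy of $\F_q$ on which $C$ acts through $\xi_v$. Let $C$ act trivially on $X=\F_q$. For $\alpha\in X$, define $D_\alpha\in{\rm End}(A)$ to be multiplication by $\alpha-v$ on each $A_v$. By Lemma~\ref{shear}, $\Omega=X\times A$ is an affine space for $T=A\rtimes C$.

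The kernel of $D_\alpha$ is $A_\alpha$, and its image is $\bigoplus_{v\neq\alpha}A_v$. Hence every orbit contains a point $\omega=(\alpha,y)$ with $y\in A_\alpha$. An element $ac$ of $T$ (with $a\in A$ and $c\in C$) fixes this point if and only if $D_\alpha(a)=y-cy$. The left-hand side lies in the image of $D_\alpha$ and the right-hand side lies in $A_\alpha$, so both must vanish. Therefore
\[T_\omega=A_\alpha\rtimes\cent Cy,\qquad |T:T_\omega|=q^{q-1}\,|C:\cent Cy|.\]

If $y\neq0$, then $\cent Cy=\ker\xi_\alpha$. So $T_\omega$ is abelian, and $\omega$ contributes only the number $q^{q-1}s(\alpha)$ to ${\rm d}(T,\Omega)$.

If $y=0$, then $T_\omega=A_\alpha\rtimes C$. Every non-principal character of $A_\alpha$ has stabilizer $\ker\xi_\alpha$ in $C$, so $\cd{T_\omega}=\{1,s(\alpha)\}$. Thus $\omega$ contributes $q^{q-1}$ and $q^{q-1}s(\alpha)$.

As $1\in S$ and $s$ is surjective, the statement holds with $p^e=q^{q-1}$.
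\end{proof}

\begin{proof}[Proof of Theorem~1]
Proposition~\ref{free} gives ${\rm d}(H,\Omega_H)=\{|H|\}$, so (a) follows from Lemma~\ref{affine}.

For the general case, let $p$ be a prime dividing no member of $S$, and take $T$, $\Omega$ and $e$ as in Proposition~\ref{select}. Then $\Omega\times\Omega_H$ is an affine space for $T\times H$, in which the stabilizer of $(\omega,f)$ is $T_\omega\times1$. Hence
\[{\rm d}(T\times H,\,\Omega\times\Omega_H)=\{|H|\,p^es\;:\;s\in S\}.\]
Lemma~\ref{affine} provides a group $G=M\rtimes(T\times H)$ with these relative degrees. Finally, $G/Z$ is a split extension of the solvable group $MT/Z$ by $H$.
\end{proof}

\begin{proof}[Proof of Theorem~2]
Let $(G,N,\theta)$ be a character triple, and assume that $\Delta(G|\theta)$ has no complete vertex. Then no prime divides all the members of $\cd{G|\theta}$. Let $R/N$ be a Sylow $r$-subgroup of $G/N$, and choose $\chi\in\irr{G|\theta}$ such that $r$ does not divide $\chi(1)/\theta(1)$. By Lemma~\ref{standard}(b), the relative degrees of the irreducible constituents of $\chi_R$ are powers of $r$, so one of them is $1$. Thus $\theta$ extends to $R$. By Lemma~\ref{standard}(c), $\theta$ extends to $G$, and Gallagher's theorem yields $\Delta(G|\theta)=\Delta(G/N)$. This proves the ``only if'' part.

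Conversely, a graph as in (b) occurs with $N=1$. Case (a) follows from the last assertion of the theorem, applied with $H=1$, so it remains to prove that assertion.

Set $\pi=\pi(H)$ if $H\neq1$, and $\pi=\{2\}$ otherwise. Label $|\pi|$ complete vertices of $\Gamma$ with the primes in $\pi$, and label the remaining vertices with distinct primes outside $\pi$. Let $S$ consist of $1$, the labels outside $\pi$, and the products of two such labels that are adjacent in $\Gamma$. Apply Theorem~1(b) with some $p\in\pi$. The prime divisors of $m$ are then exactly the primes in $\pi$, so the prime graph of $\{ms:s\in S\}$ is $\Gamma$.
\end{proof}

\section{Proof of Theorem 3}

We begin with the ``only if'' part, in a form that also applies to some larger sets of degrees.

\begin{proposition}\label{two}
Let $(G,N,\theta)$ be a character triple with $G/N$ solvable, and let $\pi$ be a set of primes. Assume that the $\pi$-parts of the members of $\cd{G|\theta}$ take exactly two values $x$ and $y$. Then one of $x/\gcd(x,y)$ and $y/\gcd(x,y)$ is a prime power.
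\end{proposition}

\begin{proof}
We argue by induction on $|G:N|$, noting that $G>N$. By Lemma~\ref{standard}(a) we may assume that $N$ is central, so that $\theta$ is linear. Let $K/N$ be a chief factor of $G$, of order a power of the prime $p$.

For $\varphi\in\irr{K|\theta}$ with inertia subgroup $I$ in $G$, the degrees in $\irr{G|\varphi}$ are the members of $\cd{I|\varphi}$ multiplied by $\varphi(1)|G:I|$. If both $x$ and $y$ occur as their $\pi$-parts, then the $\pi$-parts in $\cd{I|\varphi}$ take two values in the ratio $x:y$. In this case we are done by induction, applied to $(I,K,\varphi)$. So we may assume that, for each $\varphi$, all the degrees in $\irr{G|\varphi}$ have the same $\pi$-part.

Let $L/N$ be a Hall $p'$-subgroup of $G/N$. It acts on $K$ by conjugation, so Lemma~\ref{standard}(d) provides an $L$-invariant $\varphi\in\irr{K|\theta}$. Say that the degrees in $\irr{G|\varphi}$ have $\pi$-part $x$. It suffices to show that the $r$-part $x_r$ of $x$ divides $y$ for every $r\in\pi-\{p\}$, since then $x/\gcd(x,y)$ is a power of $p$.

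Let $R/N$ be a Sylow $r$-subgroup of $L/N$, hence of $G/N$, and let $\psi\in\irr{R|\theta}$ have least degree. All the degrees in $\irr{R|\theta}$ are powers of $r$, so they are multiples of $\psi(1)$. Restricting to $R$, we see that $\psi(1)$ divides the degree of every character in $\irr{G|\theta}$. In particular, $\psi(1)$ divides $y$.

On the other hand, $K\cap R=N$ gives $(\psi^{KR})_K=\psi(1)\theta^K$, and this character contains $\varphi$ with multiplicity $\psi(1)\varphi(1)$. Let $\Psi$ be the sum, with multiplicities, of the irreducible constituents of $\psi^{KR}$ that lie over $\varphi$. Since $\varphi$ is invariant in $KR$, we get $\Psi(1)=\psi(1)\varphi(1)^2$. Now $\varphi(1)$ is a power of $p$ and $r$ does not divide $|G:KR|$, so the $r$-part of $\Psi^G(1)$ is $\psi(1)$. Every irreducible constituent of $\Psi^G$ lies over $\varphi$, and therefore has degree divisible by $x_r$. We conclude that $x_r$ divides $\psi(1)$, and hence $y$.
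\end{proof}

For the converse we need an affine family of matrices that degenerates at a single point. It is obtained from the usual way of writing a product as a determinant.

\begin{lemma}\label{pencil}
Let $X$ be a finite $\F_p$-vector space with $|X|\geq3$, and let $k\geq1$. There exist a finite $\F_p$-vector space $E$ and an affine map $\Lambda\colon X\to{\rm End}(E)$ such that $\Lambda(\alpha)$ is invertible for $\alpha\neq0$, and the kernel of $\Lambda(0)$ has dimension $k$.
\end{lemma}

\begin{proof}
By taking direct sums, we may assume $k=1$. Let $\beta_1,\dots,\beta_t$ be the non-zero elements of $X$, and choose affine functions $\ell_i\colon X\to\F_p$ with $\ell_i(0)=1$ and $\ell_i(\beta_i)=0$. On $E=\F_p^t$ define
\[\Lambda(\alpha)\colon(x_i)_i\mapsto\bigl(x_{i+1}-\ell_i(\alpha)x_i\bigr)_i,\]
with indices taken modulo $t$. A vector in the kernel is determined by $x_1$, subject only to the condition $x_1=\ell_1(\alpha)\cdots\ell_t(\alpha)\,x_1$. The product of the $\ell_i(\alpha)$ is $1$ if $\alpha=0$, and it is $0$ otherwise.
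\end{proof}

\begin{proof}[Proof of Theorem~3]
The ``only if'' part is Proposition~\ref{two}, with $\pi$ the set of all primes. For the converse, Theorem~1 (with $H=1$) covers the case when $a$ or $b$ is $1$. So we may assume that $a=p^k$ with $p$ prime and $k\geq1$, and that $b>1$.

Choose a power $q>1$ of $p$ with $q\equiv1\pmod b$. Let $C$ be the subgroup of order $b$ of $\F_q^\times$, acting on $X=\F_q$ by multiplication, and take $E$ and $\Lambda$ as in Lemma~\ref{pencil}. Let $A=\bigoplus_{v\in\F_q^\times}E_v$ be a direct sum of copies of $E$, and let $c\in C$ map $E_v$ to $E_{cv}$ by the identity of $E$. For $\alpha\in X$, let $D_\alpha$ act on $E_v$ as $\Lambda(v^{-1}\alpha-1)$. The hypotheses of Lemma~\ref{shear} are satisfied, so $\Omega=X\times A$ is an affine space for $T=A\rtimes C$.

As $D_0$ is invertible, $A$ acts regularly on the points $(0,y)$. The stabilizer of $(0,0)$ is the abelian group $C$, so these points contribute only the number $|A|$ to ${\rm d}(T,\Omega)$.

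If $\alpha\neq0$, then no non-trivial element of $C$ fixes $\alpha$. Hence the stabilizer of $(\alpha,y)$ is the kernel of $D_\alpha$. This kernel is contained in $E_\alpha$, and it is an abelian group of order $p^k$. These points contribute only the number $b|A|/p^k$.

Thus ${\rm d}(T,\Omega)=\{ma,mb\}$ with $m=|A|/p^k$. Since $T$ is solvable, Lemma~\ref{affine} completes the proof.
\end{proof}

\begin{rem}\label{SL2}
Let $q=2^f\geq4$. The group $\SL q$ acts affinely on the $q^2$ binary quadratic forms $\alpha x^2+xy+\beta y^2$ over $\F_q$. The stabilizer of a hyperbolic form is dihedral of order $2(q-1)$, and the stabilizer of an anisotropic form is dihedral of order $2(q+1)$. By Lemma~\ref{affine}, there is a character triple whose relative degrees are
\[\tfrac q2(q-1),\qquad q(q-1),\qquad \tfrac q2(q+1),\qquad q(q+1).\]
For $q=64$ their odd parts are $63$ and $65$, and neither is a prime power. By Proposition~\ref{two}, {\it every} character triple $(G,N,\theta)$ whose relative degrees are proportional to these has $G/N$ non-solvable.
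\end{rem}

\section{Proof of Theorem 4}

As in Proposition~\ref{free}, the point is to make many elements act without fixed points. The $2$-groups in the next lemma are Frobenius--Wielandt complements. That such complements have unrestricted Sylow structure was shown by Scoppola \cite{S}; we give a direct construction of what is needed here.

\begin{lemma}\label{FW}
For every $k\geq1$ there exist a $2$-group $B_0$, a central involution $z\in B_0$ and a surjective homomorphism $\eta\colon B_0\to\F_2^k$, such that $z\in\langle g\rangle$ whenever $g\in B_0$ and $\eta(g)\neq0$.
\end{lemma}

\begin{proof}
Let $n\geq k$ be a power of $2$, and set $F=\F_{2^n}$. Consider the twisted polynomial ring $F\{\tau\}$, in which $\tau x=x^2\tau$ for $x\in F$, modulo the ideal generated by $\tau^{n+1}$. Let $B_0$ be the group of its elements with constant term $1$. Then $z=1+\tau^n$ is a central involution of $B_0$. Taking the coefficient of $\tau$ is a homomorphism from $B_0$ onto the additive group of $F$, and we obtain $\eta$ by composing it with a linear surjection $F\to\F_2^k$.

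Suppose that $g=1+u\in B_0$ has coefficient $x\neq0$ at $\tau$. As $n$ is a power of $2$,
\[g^n=1+u^n=1+(x\tau)^n=1+x^{2^n-1}\tau^n=z.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~4]
The ``only if'' part is the main theorem of \cite{DPSS}, recalled in the Introduction.

Assume now that the complement of $\Gamma$ is bipartite. If $\Gamma$ is complete, then a direct product of non-abelian groups of prime power order, for distinct primes, will do. Otherwise, the vertices that are not complete can be split into two non-empty cliques $\mathcal P$ and $\mathcal Q$. Label them with distinct odd primes, and choose a further prime $r$ with $r\equiv1\pmod{2q}$ for all $q\in\mathcal Q$. For $q\in\mathcal Q$, let $\mathcal P_q$ be the set of the vertices in $\mathcal P$ that are not adjacent to $q$.

Take $B_0$, $z$ and $\eta\colon B_0\to\F_2^{\mathcal P}$ as in Lemma~\ref{FW}. Let $W$ be the $(-1)$-eigenspace of $z$ in the regular module $\F_r[B_0]$, which is a non-zero $B_0$-module. Define the $2$-group
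\[B=\bigl\{(\epsilon,(b_q)_{q\in\mathcal Q})\in\F_2^{\mathcal P}\times B_0^{\mathcal Q}\;:\;\eta(b_q)_p=\epsilon_p\text{ for all }q\in\mathcal Q,\ p\in\mathcal P_q\bigr\}.\]
Since $\eta$ is surjective, every $\epsilon\in\F_2^{\mathcal P}$ occurs in some element of $B$. Moreover, that element can be chosen with $b_q=1$ for each $q$ such that $\epsilon$ vanishes on $\mathcal P_q$.

Set
\[Y=B\times\prod_{q\in\mathcal Q}C_q,\qquad V=\prod_{p\in\mathcal P}C_p\times\prod_{q\in\mathcal Q}W_q,\]
where $C_p$ and $C_q$ are cyclic of order $p$ and $q$, and each $W_q$ is a copy of $W$. Let $(\epsilon,(b_q))\in B$ act on $W_q$ as $b_q$, invert $C_p$ if $\epsilon_p=1$, and centralize $C_p$ if $\epsilon_p=0$. Let $C_q$ act faithfully by scalars on $W_q$, and trivially on the other factors of $V$. Finally, put $G_0=V\rtimes Y$.

As $V$ is an abelian normal Hall subgroup, every element of $G_0$ is conjugate to a product $xy$ of commuting elements $x\in V$ and $y\in Y$. The class size of $xy$ is
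\[|V:\cent Vy|\cdot|Y:\cent Yx\cap\cent Yy|.\]
Let $b=(\epsilon,(b_q))$ be the $2$-part of $y$. Then a prime $p\in\mathcal P$ divides this class size if and only if $\epsilon_p=1$. Since $C_q$ is central in $Y$, a prime $q\in\mathcal Q$ divides it if and only if $x$ has a non-trivial component in $W_q$.

It follows at once that $\mathcal P$ and $\mathcal Q$ are cliques of $\Delta^*(G_0)$. Now let $p\in\mathcal P$ and $q\in\mathcal Q$.

If $p\in\mathcal P_q$ and $\epsilon_p=1$, then $\eta(b_q)\neq0$, so some power of $y$ acts as $-1$ on $W_q$. As $y$ centralizes $x$, the component of $x$ in $W_q$ is trivial. Hence $p$ and $q$ are not adjacent in $\Delta^*(G_0)$.

If $p\notin\mathcal P_q$, choose $y\in B$ with $\epsilon$ supported exactly on $p$ and with $b_q=1$, and let $x$ be a non-trivial element of $W_q$. Then $x$ and $y$ commute, and $pq$ divides the class size of $xy$.

So $\Delta^*(G_0)$ and $\Gamma$ induce the same graph on $\mathcal P\cup\mathcal Q$, and the only other prime divisors of $|G_0|$ are $2$ and $r$. Label two complete vertices of $\Gamma$ with $2$ and $r$, and any other complete vertices with new primes. Let $G$ be the direct product of $G_0$ with one non-abelian $\ell$-group for each label $\ell$ of a complete vertex. The class sizes of a direct product are the products of class sizes of the factors, so $\Delta^*(G)=\Gamma$. Since $G_0$ is abelian-by-nilpotent, $G$ is metanilpotent.
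\end{proof}

\end{document}
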